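\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{examples}[thm]{Examples}
\newtheorem{remark}[thm]{Remark}

\newcommand\Cpx{{\mathbf C}}
\newcommand\Ints{{\mathbf Z}}
\newcommand\HH{{\mathcal H}}
\newcommand\KK{{\mathcal K}}
\newcommand\EE{{\mathcal E}}
\newcommand\GG{{\mathcal G}}
\newcommand\eps{\epsilon}
\newcommand\sv{\operatorname{s}}
\newcommand\ut{{\tilde u}}
\newcommand\vt{{\tilde v}}

\begin{document}

\title[Rank--one commutators and hyperinvariant subspaces]
{Rank--one commutators and hyperinvariant subspaces in finite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
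We prove that an element of a tracial von Neumann algebra has a nontrivial
hyperinvariant subspace as soon as its commutator with some bounded operator has
rank one. The method gives the hyperinvariant subspaces that Dykema and Haagerup
found for the quasi--nilpotent DT--operator, with no computation of $*$--moments.
It also shows that every nonzero $L^\infty[0,1]$--circular operator with absolutely
continuous covariance has a nontrivial hyperinvariant subspace. We construct an
$L^\infty[0,1]$--circular operator with singular covariance that has none.
\end{abstract}

\maketitle

\section*{Introduction}

Most constructions of hyperinvariant subspaces depend on one of two resources: a
spectrum that can be split, or a compact operator. A II$_1$--factor contains no
nonzero compact operators. For its elements, the first method culminates in the
theorem of Haagerup and Schultz~\cite{HS2}, which supplies a nontrivial
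hyperinvariant subspace whenever the Brown measure is not a point mass. In this
paper we give a criterion that applies also when the Brown measure is a point mass.
(A closed subspace is \emph{hyperinvariant} for $x$ if all bounded operators
commuting with $x$ map it into itself, and is \emph{nontrivial} if it is neither
zero nor the whole space.)

The test case for this problem has been the quasi--nilpotent DT--operator $T$
of~\cite{DH1}, the limit in $*$--moments of strictly upper triangular Gaussian
matrices. Dykema and Yan~\cite{DY} studied its $*$--moments because it might have
been an operator with no nontrivial hyperinvariant subspace. \'Sniady~\cite{Sn}
then proved the conjectured formula
\[
\tau\big(((T^*)^kT^k)^n\big)=\frac{n^{nk}}{(nk+1)!},
\]
and Dykema and Haagerup~\cite{DH2} used his results to find a continuous chain of
hyperinvariant subspaces for $T$. That proof depends on exact formulas special
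to $T$.

Dykema~\cite{D} placed $T$ in the family of $L^\infty[0,1]$--circular operators.
Such an operator is determined by a measure $\kappa$ on $[0,1]^2$, its covariance.
When $\kappa$ has a continuous density $h$, the operator is the limit of
$n\times n$ matrices with independent complex Gaussian entries of variances
$h(i/n,j/n)/n$, (cf.~\cite{Sh}). For $T$, the density is the indicator function of
the upper triangle. Dykema found hyperinvariant subspaces for a class of triangular
covariances, and as far as we know the general case has remained open. In the
opposite direction, the recent preprints~\cite{O1,O2} (see also~\cite{MT})
construct quasi--nilpotent operators with no nontrivial hyperinvariant subspace,
even in the hyperfinite II$_1$--factor. Thus some hypothesis is needed in the point
mass case.

Our hypothesis is the existence of a commutator of rank one. The main result,
Theorem~\ref{thm:main}, is the following.
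\begin{quote}\em
Let $M\subseteq B(\HH)$ be a von Neumann algebra with a faithful normal tracial
state, and let $x\in M$. If $xY-Yx$ has rank one for some $Y\in B(\HH)$, then $x$
has a nontrivial hyperinvariant subspace.
\end{quote}
For compact $Y$ and arbitrary $x\in B(\HH)$, this is the extension of Lomonosov's
theorem due to Daughtry~\cite{Da} and to Kim, Pearcy and Shields~\cite{KPS}. We
assume nothing about $Y$; finiteness of $M$ takes the place of compactness.

Commutators of rank one are common in free probability, where Voiculescu's dual
systems~\cite{V} are the basic example. We deduce that $x_0+acb$ has a nontrivial
hyperinvariant subspace whenever $a,b\ne0$ and $c$ is a circular operator $*$--free
from $\{x_0,a,b\}$, whatever $x_0$ may be (Theorem~\ref{thm:free}). We then answer
the question for $L^\infty[0,1]$--circular operators. If $\kappa\ne0$ is absolutely
continuous, there is always a nontrivial hyperinvariant subspace, with no condition
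on the support or the regularity of the density (Theorem~\ref{thm:ac}). For singular
$\kappa$ there need not be one (Theorem~\ref{thm:sing}). So an operator of the kind
that $T$ was hoped to be exists in this family, but it cannot be obtained by
changing the density.

The proof runs as follows. A commutator of rank one prevents two fixed vectors from
having large components along the approximate kernels of $(x-\lambda)^*$ and of
$x-\lambda$ simultaneously. Inequalities of this type are familiar from work on the
regularity of free distributions~\cite{CS,MSW}. We show that, when $x$ has Brown
measure $\delta_0$, such an inequality makes this measure stable under a certain
perturbation $pq$, where $p$ and $q$ are projections. The trace of $pq$ must then
vanish, and this orthogonality produces the subspace.

In~\S\ref{sec:det}, an estimate for the Fuglede--Kadison determinant of a perturbed
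operator is proved. In~\S\ref{sec:comm}, it is used to obtain the main theorem and
the result on free perturbations. In~\S\ref{sec:var}, we treat $T$ and all other
absolutely continuous covariances. In~\S\ref{sec:sing}, the example with singular
covariance is constructed.

\section{Determinants}
\label{sec:det}

Throughout, $M$ is a von Neumann algebra with a faithful normal tracial state
$\tau$. The closed, densely defined operators affiliated with $M$ form a
$*$--algebra that contains $L^1(M)$ and $L^2(M)$. The \emph{rank} of such an operator
$a$ is the trace of its range projection, and its singular numbers are
\[
\sv_\delta(a)=\inf\{\|ae\|: e\in M\text{ a projection},\ \tau(1-e)\le\delta\}.
\]
By~\cite{FK}, we have $\sv_\delta(a^*)=\sv_\delta(a)\le\|a\|_1/\delta$ and
\[
\sv_{\delta+\delta'}(a+b)\le\sv_\delta(a)+\sv_{\delta'}(b),\qquad
\sv_{\delta+\delta'}(ab)\le\sv_\delta(a)\sv_{\delta'}(b).
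\]
Also $\sv_\delta(a)=0$ if $a$ has rank at most $\delta$. We will use the following
known results.

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\begin{enumerate}
\item\label{f:det}
The affiliated operators with $\tau(\log^+|a|)<\infty$ form an algebra $M^\Delta$, on
which the Fuglede--Kadison determinant
$\Delta(a)=\exp\int_0^1\log\sv_\delta(a)\,d\delta$ is multiplicative. If
$a\in M^\Delta$ and $\Delta(a)>0$, then $a$ is invertible in $M^\Delta$
\cite[\S2]{HS1}.

\item\label{f:brown}
The Brown measure $\mu_x$ of $x\in M$ is the compactly supported probability measure
such that
\[
\log\Delta(x-\lambda)=\int\log|w-\lambda|\,d\mu_x(w)\qquad(\lambda\in\Cpx).
\]
It satisfies $\tau(x)=\int w\,d\mu_x(w)$. If $0\ne e\in M$ is an $x$--invariant
projection, then $\mu_x\ge\tau(e)\mu_{exe}$, where $\mu_{exe}$ is computed in $eMe$
\cite{Br}.

\item\label{f:rep}
The projections onto the hyperinvariant subspaces of $x$, which we call its
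\emph{hyperinvariant projections}, belong to the von Neumann algebra generated by
$x$. They do not depend on the choice of a faithful normal representation of that
algebra~\cite{D}.

\item\label{f:HS}
If $\mu_x$ is not a point mass, then $x$ has a nontrivial hyperinvariant
subspace~\cite{HS2}. (This is stated there for II$_1$--factors, and it extends to $M$
by embedding $M$ in one.)
\end{enumerate}

\begin{defi}
For $G\in M$ and $t>0$, the \emph{approximate cokernel} and \emph{approximate kernel}
of $G$ are the spectral projections
\[
P_t=1_{[0,t]}(|G^*|),\qquad Q_t=1_{[0,t]}(|G|).
\]
\end{defi}

\begin{prop}
\label{prop:det}
Let $G\in M$ with $\Delta(G)>0$, and put $L=1+\tau(\log^+|G^{-1}|)$. Suppose that
$p,q\in M$ are projections, that $C\ge1$, and that
\begin{equation}
\label{eq:PQ}
\|P_tp\|_2\,\|qQ_t\|_2\le Ct\qquad(t>0).
\end{equation}
Then
\renewcommand{\theenumi}{\roman{enumi}}
\begin{enumerate}
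\item\label{enum:weak}
$\sv_\delta(qG^{-1}p)\le6CL/\delta^2$ for $0<\delta<1$,
\item\label{enum:pert}
$\Delta(G+pq)\le52\,CL\,\Delta(G)$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $G=u|G|$ with $u$ unitary, so that $P_t=uQ_tu^*$. For~(\ref{enum:weak}), let
$\eps=e^{-2L/\delta}$ and consider the truncated inverse
\[
R=\max(|G|,\eps)^{-1}u^*=\int_\eps^\infty Q_tu^*\,\frac{dt}{t^2}.
\]
Since $qQ_tu^*p=(qQ_t)u^*(P_tp)$, H\"older's inequality and~\eqref{eq:PQ} give
$\|qQ_tu^*p\|_1\le\min(Ct,1)$. Therefore
\[
\|qRp\|_1\le C\log(1/\eps)+1\le3CL/\delta.
\]
The rank of $G^{-1}-R$ is at most $\tau(Q_\eps)\le L/\log(1/\eps)=\delta/2$. Hence
\[
\sv_\delta(qG^{-1}p)\le\sv_{\delta/2}(qRp)\le6CL/\delta^2.
\]

For~(\ref{enum:pert}), let $W=G^{-1}p\in M^\Delta$ and $n=(1-q)Wq$. Then
\[
G+pq=G(1+Wq)=G(1+qWq)(1+n).
\]
The inverse of $1+n$ is $1-n$, which is conjugate to $1+n$ by the unitary $2q-1$.
Thus $\Delta(1+n)=1$. By~(\ref{enum:weak}) we have
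$\sv_\delta(1+qWq)\le7CL/\delta^2$, so $\Delta(1+qWq)\le7e^2CL\le52\,CL$.
\end{proof}

The point of~(\ref{enum:pert}) is the size of the factor. When $G=x-\lambda$ and
$\mu_x=\delta_0$, it has order $\log(1/|\lambda|)$, however fast the resolvent of
$x$ may grow.

\section{Rank--one commutators}
\label{sec:comm}

Let $M$ act normally and faithfully on $\HH$ and fix $x\in M$. We write $\{x\}'$ for
the algebra of all operators in $B(\HH)$ that commute with $x$, and
$\xi\otimes\zeta$ for the operator $\eta\mapsto\langle\eta,\zeta\rangle\xi$.

\begin{defi}
For $\lambda\in\Cpx$, $t>0$ and $\xi,\zeta\in\HH$, put $G=x-\lambda$ and
\[
U_{\lambda,t}(\xi)=t\langle(GG^*+t^2)^{-1}\xi,\xi\rangle,\qquad
V_{\lambda,t}(\zeta)=t\langle(G^*G+t^2)^{-1}\zeta,\zeta\rangle.
\]
The pair $(\xi,\zeta)$ is \emph{exclusive} for $x$ if, for some $\eps>0$, the product
$U_{\lambda,t}(\xi)V_{\lambda,t}(\zeta)$ is bounded on the set where
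$|\lambda|\le\eps$ and $0<t\le\eps$.
\end{defi}

\begin{lemma}
\label{lem:S}
If $S\in\{x\}'$, then
\[
U_{\lambda,t}(S\xi)\le\|S\|^2U_{\lambda,t}(\xi),\qquad
V_{\lambda,t}(S^*\zeta)\le\|S\|^2V_{\lambda,t}(\zeta).
\]
\end{lemma}
\begin{proof}
With $A=GG^*+t^2$, we have $SAS^*=GSS^*G^*+t^2SS^*\le\|S\|^2A$. This says that
$\|A^{-1/2}SA^{1/2}\|\le\|S\|$, and the first inequality follows. For the second,
replace $G$ and $S$ by their adjoints.
\end{proof}

\begin{thm}
\label{thm:excl}
Suppose $\mu_x=\delta_0$ and $(\xi,\zeta)$ is exclusive for $x$. Then $x$ has a
hyperinvariant projection $e$ with $e\xi=\xi$ and $e\zeta=0$.
\end{thm}
\begin{proof}
It is enough to show that the vectors of any exclusive pair are orthogonal. Indeed,
Lemma~\ref{lem:S} then gives $\langle S\xi,\zeta\rangle=0$ for all $S\in\{x\}'$, and
we may take for $e$ the projection onto the closure of $\{x\}'\xi$.

Let $a,b\in L^1(M)_+$ be the densities of the normal functionals
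$\langle\,\cdot\,\xi,\xi\rangle$ and $\langle\,\cdot\,\zeta,\zeta\rangle$. Fix
$\gamma>0$ and let $p=1_{(\gamma,\infty)}(a)$ and $q=1_{(\gamma,\infty)}(b)$. For
$G=x-\lambda$, we have $P_t\le2t^2(GG^*+t^2)^{-1}$, so
\[
\gamma\|P_tp\|_2^2\le\tau(aP_t)=\|P_t\xi\|^2\le2t\,U_{\lambda,t}(\xi).
\]
Likewise $\gamma\|qQ_t\|_2^2\le2t\,V_{\lambda,t}(\zeta)$. Hence~\eqref{eq:PQ} holds
for $|\lambda|,t\le\eps$, with a constant $C$ independent of $\lambda$. Taking
$C\ge\max(1,1/\eps)$, it holds for all $t>0$.

Let $0<|\lambda|=r\le\min(\eps,1)$. Since $\Delta(G)=r$,
\[
\tau(\log^+|G^{-1}|)=\tau(\log^+|G|)-\log r\le\log(1+\|x\|)+\log(1/r).
\]
Proposition~\ref{prop:det} now gives a constant $C'$ such that, for small $r$,
\[
\log\Delta(x+pq-\lambda)\le\log r+\log\log(1/r)+C'.
\]
Let $\nu$ be the Brown measure of $x+pq$. The mean of $\log|w-\lambda|$ over the
circle $|\lambda|=r$ is $\log r+\log^+(|w|/r)$. Averaging the last inequality, we
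obtain
\[
\int\log^+(|w|/r)\,d\nu(w)\le\log\log(1/r)+C'.
\]
If $\nu$ had any mass away from $0$, the left side would be at least a positive
multiple of $\log(1/r)$ as $r\to0$. So $\nu=\delta_0$, and
\[
\|qp\|_2^2=\tau(pq)=\tau(x+pq)-\tau(x)=0.
\]
Letting $\gamma\to0$, we see that the support projections of $a$ and $b$ are
orthogonal. They fix $\xi$ and $\zeta$, respectively, so $\langle\xi,\zeta\rangle=0$.
\end{proof}

\begin{thm}
\label{thm:main}
Let $x\in M$ and $Y\in B(\HH)$ satisfy $xY-Yx=\xi\otimes\zeta\ne0$. Then $x$ has a
nontrivial hyperinvariant subspace. If $\mu_x$ is a point mass, then $x$ has a
hyperinvariant projection $e$ with $e\xi=\xi$ and $e\zeta=0$.
\end{thm}
\begin{proof}
By~(\ref{f:HS}) we may assume that $\mu_x$ is a point mass and, after subtracting a
scalar, that $\mu_x=\delta_0$. Multiply the identity $GY-YG=\xi\otimes\zeta$ by
$(GG^*+t^2)^{-1/2}$ on the left and by $(G^*G+t^2)^{-1/2}$ on the right. These two
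factors have norm at most $1/t$, while $(GG^*+t^2)^{-1/2}G$ and $G(G^*G+t^2)^{-1/2}$
are contractions. Taking norms, we get
\[
U_{\lambda,t}(\xi)V_{\lambda,t}(\zeta)\le4\|Y\|^2 ,
\]
and Theorem~\ref{thm:excl} applies.
\end{proof}

\begin{remark}
Rank one cannot be replaced by rank two. Every nonscalar operator has a nonzero
commutator with some operator of rank one, and this applies in particular to the
operator of Theorem~\ref{thm:sing}.
\end{remark}

We next show that the hypothesis of Theorem~\ref{thm:main} passes to free
perturbations.

\begin{thm}
\label{thm:free}
Let $x_0,a,b,y\in M$, where $a,b\ne0$ and $y$ is $*$--free from $\{x_0,a,b\}$. Suppose
that $y$ is a Haar unitary, or circular, or semicircular, or is a nonscalar operator
with an eigenvalue. Then
\[
x=x_0+ayb
\]
has a nontrivial hyperinvariant subspace. In the first three cases, if $\mu_x$ is a
point mass, then $x$ has a hyperinvariant projection $e$ with $ea=a$ and $be=0$.
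\end{thm}
\begin{proof}
If $y$ is circular, then $y=u|y|$, where $|y|$ is injective and $u$ is a Haar unitary
$*$--free from $|y|$, (cf.~\cite{VDN}). Replacing $y$ by $u$ and $b$ by $|y|b$ reduces
this case to that of a Haar unitary.

Let $N=W^*(y)$. In each remaining case there is $Y_0\in B(L^2(N))$ with
$[y,Y_0]=\xi_0\otimes\zeta_0\ne0$. A Haar unitary acts as the bilateral shift, and we
take for $Y_0$ the projection onto the span of the $y^n$, $n\ge0$; then $\xi_0=-1$ and
$\zeta_0=y^{-1}$. A standard semicircular operator acts as $l+l^*$, with $l$ the
unilateral shift, and $Y_0=l$ gives $\xi_0=\zeta_0=1$. If $y\xi_0=\lambda\xi_0$ with
$\xi_0\ne0$, we take $Y_0=\xi_0\otimes\eta$ with $y^*\eta\ne\bar\lambda\eta$.

Let $A=W^*(x_0,a,b)$. By~(\ref{f:rep}) we may assume $M=A*N$ and $\HH=L^2(M)$. Then
$\HH=\KK\otimes L^2(N)$, where $\KK\subseteq L^2(M)$ is the closed span of $1$ and of
the alternating products of centered elements whose last factor is in $A$. In this
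decomposition $A$ acts on the factor $\KK$ alone, and so does $N$ on the subspace
$(\KK\ominus\Cpx1)\otimes L^2(N)$. On $\Cpx1\otimes L^2(N)$, the algebra $N$ acts in
the standard way. Hence $Y=1\otimes Y_0$ commutes with $A$, and $[y,Y]$ is the
rank--one operator determined by $\xi_0,\zeta_0\in L^2(N)\subseteq\HH$. Consequently
\[
[x,Y]=a[y,Y]b=(a\xi_0)\otimes(b^*\zeta_0).
\]
By freeness, $\|a\xi_0\|_2=\|a\|_2\|\xi_0\|_2\ne0$, and similarly $b^*\zeta_0\ne0$. So
Theorem~\ref{thm:main} applies. In the Haar unitary and semicircular cases, $\xi_0$
and $\zeta_0$ are unitaries, so the conclusions $ea\xi_0=a\xi_0$ and $eb^*\zeta_0=0$
become $ea=a$ and $be=0$.
\end{proof}

\begin{examples}
(1) If $y$ is a nontrivial projection or a nonzero nilpotent, and is $*$--free from
$x_0\ne0$, then both $x_0+y$ and $x_0y$ have nontrivial hyperinvariant subspaces.

\smallskip\noindent
(2) Let $x_1,x_2\in M$ be quasi--nilpotent and let $u\in M$ be a Haar unitary $*$--free
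from $\{x_1,x_2\}$. Then the first summand is hyperinvariant for
\[
\begin{pmatrix}x_1&u\\0&x_2\end{pmatrix}.
\]
Indeed, with $Y$ as in the last proof, the commutator of this matrix with $Y\oplus Y$
is $(-1,0)\otimes(0,u^{-1})$. Here $x_1$ and $x_2$ may be equal, and need not have any
nontrivial hyperinvariant subspaces themselves.
\end{examples}

\section{Variance profiles}
\label{sec:var}

Let $B=L^\infty[0,1]\subseteq M$, with $\tau$ restricting to Lebesgue measure
$|\cdot|$, and let $E:M\to B$ be the trace preserving conditional expectation. In
this section $\HH=L^2(M)$.

\begin{defi}
\label{def:circ}
Let $\kappa$ be a positive measure on $[0,1]^2$ whose marginals have bounded
densities, and define $\alpha,\beta:B\to B$ by
\[
\int g\,\alpha(f)=\iint g(r)f(s)\,d\kappa(r,s)=\int\beta(g)\,f.
\]
An element $z\in M$ is \emph{$B$--circular with covariance $\kappa$} if the only
nonvanishing $B$--valued free cumulants of $(z,z^*)$ are
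\[
E(zfz^*)=\alpha(f),\qquad E(z^*fz)=\beta(f)\qquad(f\in B).
\]
\end{defi}

See~\cite{D,Sp} for these notions. We allow also a diagonal term, and consider
\[
x=d+z,\qquad d\in B.
\]
For $G=x-\lambda$ and $t>0$, define strictly positive functions in $B$ by
\begin{alignat*}{2}
u&=t\,E\big((GG^*+t^2)^{-1}\big),\qquad&\ut&=t+\beta(u),\\
v&=t\,E\big((G^*G+t^2)^{-1}\big),\qquad&\vt&=t+\alpha(v).
\end{alignat*}
For measurable $I,J\subseteq[0,1]$ we then have
\begin{equation}
\label{eq:UV}
U_{\lambda,t}(1_I)=\int_Iu,\qquad V_{\lambda,t}(1_J)=\int_Jv.
\end{equation}
The next statement is the usual Dyson equation for the Hermitization of $x$.

\begin{prop}
\label{prop:dyson}
We have
\[
u\vt=v\ut=\rho,\qquad\text{where}\quad
\rho=\frac{\ut\vt}{\ut\vt+|\lambda-d|^2}\le1.
\]
\end{prop}
\begin{proof}
The matrix $Z=\left(\begin{smallmatrix}0&z\\z^*&0\end{smallmatrix}\right)$ is
$M_2(B)$--semicircular, with covariance map
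$\eta(F)=\operatorname{diag}(\alpha(F_{22}),\beta(F_{11}))$. Thus, for $F\in M_2(B)$
with strictly positive imaginary part, $\GG=(\mathrm{id}\otimes E)((F-Z)^{-1})$
satisfies $\GG=(F-\eta(\GG))^{-1}$, (cf.~\cite{Sp,HRS}). Take
\[
F=\begin{pmatrix}it&\lambda-d\\ \bar\lambda-\bar d&it\end{pmatrix}.
\]
The diagonal entries of $\GG$ are then $-iu$ and $-iv$, and
\[
F-\eta(\GG)=\begin{pmatrix}i\vt&\lambda-d\\ \bar\lambda-\bar d&i\ut\end{pmatrix}.
\]
Inverting this matrix of functions gives $u=\ut/(\ut\vt+|\lambda-d|^2)$ and
$v=\vt/(\ut\vt+|\lambda-d|^2)$.
\end{proof}

\begin{cor}
\label{cor:rect}
Suppose $\kappa$ dominates $c$ times Lebesgue measure on $I\times J$, where $c>0$ and
$|I|,|J|>0$. Then $x$ has a nontrivial hyperinvariant subspace. If $\mu_x$ is a point
mass, then $x$ has a hyperinvariant projection $e$ with $1_I\le e\le1-1_J$.
\end{cor}
\begin{proof}
We have $c\int_Iu\int_Jv\le\int u\,\alpha(v)\le\int\rho\le1$. By~\eqref{eq:UV}, the pair
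$(1_I,1_J)$ is exclusive for $x$ and for its translates. Now use~(\ref{f:HS}) and
Theorem~\ref{thm:excl}.
\end{proof}

\begin{example}
The operator $T$ is quasi--nilpotent~\cite{DH1}, and it is $B$--circular with $\kappa$
equal to Lebesgue measure on $\{r<s\}$, (cf.~\cite{D}). Taking $I=[0,r]$ and $J=[r,1]$,
we find that each projection $1_{[0,r]}$ is hyperinvariant for $T$. These are the
projections found in~\cite{DH2}.
\end{example}

A set of positive measure in the square need not contain a rectangle, so
Corollary~\ref{cor:rect} does not cover all absolutely continuous covariances. The
following lemma is the substitute for a rectangle.

\begin{lemma}
\label{lem:smooth}
Suppose $\kappa$ has density $h$, and $\beta(1)>0$ almost everywhere. Then there are
$c>0$ and sets $I_1,\dots,I_m$ of positive measure with the following property. For
every $f\in B$ with $f\ge0$,
\[
\beta(f)\ge c\,\min_i\int_{I_i}f
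\]
outside a set, depending on $f$, of measure at most $1/20$.
\end{lemma}
\begin{proof}
Let $\gamma=1/60$. Call a dyadic square $I\times K$ good if, for some $c'>0$, the set
$\{h<c'\}$ has relative measure less than $\gamma$ in it. By the density theorem,
almost every point of $\{h>0\}$ lies in a good square. Since
$\beta(1)(s)=\int h(r,s)\,dr>0$ almost everywhere, the sides $K$ of the good squares
cover almost all of $[0,1]$. So there are finitely many good squares whose sides
$K_1,\dots,K_m$ are disjoint and have total measure at least $1-\gamma$. Let $2c$ be
the least of their constants $c'$. For each $i$, the set
\[
I_i=\big\{r:\ |\{s\in K_i:h(r,s)<2c\}|\le\gamma|K_i|\big\}
\]
has positive measure. For $f\ge0$,
\[
\int_{K_i}\int_{I_i}f(r)1_{\{h<2c\}}(r,s)\,dr\,ds\le\gamma|K_i|\int_{I_i}f.
\]
Hence the inner integral is at most $\frac12\int_{I_i}f$ for all $s\in K_i$ outside a
set of measure at most $2\gamma|K_i|$. For such $s$ we have
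$\beta(f)(s)\ge c\int_{I_i}f$. The exceptional sets have total measure at most
$3\gamma$.
\end{proof}

\begin{thm}
\label{thm:ac}
Let $z$ be $B$--circular with absolutely continuous covariance and let $d\in B$. If
$x=d+z$ is not a scalar, then it has a nontrivial hyperinvariant subspace.
\end{thm}
\begin{proof}
Suppose it has none. By~(\ref{f:HS}), after translating $d$ we may assume
$\mu_x=\delta_0$. Also $x$ and $x^*$ are injective, since the kernel and the closure of
the range of $x$ are hyperinvariant.

Let $K$ be the zero set of $\beta(1)=E(z^*z)$. Then $z1_K=0$, so $x1_K=d1_K$.
By~(\ref{f:brown}), $d$ vanishes on $K$. Thus $x1_K=0$, and $K$ is a null set.
Similarly $\alpha(1)>0$ almost everywhere. Apply Lemma~\ref{lem:smooth} to $\beta$ and,
with the variables exchanged, to $\alpha$. We get $c>0$ and finite families of sets
$(I_i)$ and $(J_j)$ such that, for all $\lambda$ and $t$,
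\[
\ut\ge A:=c\,\min_i\int_{I_i}u,\qquad\vt\ge A':=c\,\min_j\int_{J_j}v
\]
on a set $\Omega=\Omega_{\lambda,t}$ with $|\Omega|\ge9/10$.

We claim that $AA'$ is bounded for small $|\lambda|$ and $t$. The quantity
$t\int u=t^2\tau((GG^*+t^2)^{-1})$ is continuous in $\lambda$ and increasing in $t$. At
$\lambda=0$ it tends to $0$ with $t$, because $x^*$ is injective. So there is
$\eps\in(0,1)$ such that $t\int u\le1/2$ whenever $|\lambda|,t\le\eps$. For such
$\lambda$ and $t$, suppose that $AA'\ge9(1+\|d\|)^2$. Then $\rho\ge9/10$ on $\Omega$, and
Proposition~\ref{prop:dyson} gives
\begin{align*}
\iint_{\Omega\times\Omega}u(r)v(s)\,d\kappa(r,s)
&\ge\int_\Omega u\,\alpha(v)-\int_{\Omega^c}v\,\beta(u)\\
&\ge\int_\Omega(\rho-tu)-|\Omega^c|
\ \ge\ \frac{81}{100}-\frac12-\frac1{10}\ >\ \frac15.
\end{align*}
On the other hand, on $\Omega$ we have $u\le1/\vt\le1/A'$ and $v\le1/\ut\le1/A$. Hence
$AA'\le5\,\kappa([0,1]^2)$, and the claim is proved.

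The algebras $\{x\}'$ and $\{x^*\}'$ have no nontrivial closed invariant subspaces, and
they contain the right multiplications by $M$. So each of the finitely many spaces
\begin{equation}
\label{eq:modules}
\{x\}'1_{I_i},\qquad\{x^*\}'1_{J_j}
\end{equation}
is a dense right $M$--submodule of $L^2(M)$. Any such submodule contains projections of
trace arbitrarily close to $1$. Indeed, take $\xi$ in it with $\|\xi-1\|_2<\delta$ and
let $p=1_{(1/2,\infty)}(|\xi^*|)$. Then $p\in\xi M$, and
$\|(1-p)\xi\|_2\le\frac12\|1-p\|_2$ implies $\|1-p\|_2\le2\delta$. Taking the infimum of
such projections, we find a nonzero projection $p$ that lies in all of the
spaces~\eqref{eq:modules}.

By Lemma~\ref{lem:S} and~\eqref{eq:UV}, there is a constant $C$, independent of
$\lambda$ and $t$, with $U_{\lambda,t}(p)\le CA$ and $V_{\lambda,t}(p)\le CA'$. By the
claim, $(p,p)$ is exclusive for $x$. Theorem~\ref{thm:excl} then gives a projection $e$
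with $ep=p$ and $ep=0$, which is a contradiction.
\end{proof}

\section{A singular covariance}
\label{sec:sing}

We now show that absolute continuity cannot be omitted from Theorem~\ref{thm:ac}. The
plan comes from~\cite{O2}, as explained in~\cite{MT}: one takes a direct integral of
bilateral weighted shifts and uses operators that intertwine different fibers. Here
the weights contain free circular factors, and the intertwiners must decay fast enough
to absorb the growth of their products. No result of those papers is used.

Let $\Ints_2$ be the group of $2$--adic integers and let
$X=\Ints_2\times[0,1)^\Ints$, with the product of Haar and Lebesgue measures. The map
$\theta(y,(\gamma_n))=(y+1,(\gamma_{n+1}))$ is measure preserving and ergodic. We
discard the null set where $y\in\Ints$. Given $\omega=(y,\gamma)\in X$, the \emph{level}
$\ell(n)$ of $n\in\Ints$ is the exponent of the largest power of $2$ dividing $y+n$. Put
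\[
\eps_k=\exp\big(-10^{(k+2)^2}\big),\qquad m_k=2^{k+3},\qquad
w_n(\omega)=\eps_{\ell(n)}^{\,1+\lfloor m_{\ell(n)}\gamma_n\rfloor}.
\]
Thus $w_n=w_0\circ\theta^n$. Define $W_n(\omega)$, for $n\in\Ints$, by $W_0=1$ and
$W_{n+1}=w_nW_n$. This is a decreasing sequence.

Let $N$ be the tracial von Neumann algebra generated by a $*$--free family
$(c_n)_{n\in\Ints}$ of circular operators of norm $2$, and let $\sigma$ be its
automorphism with $\sigma(c_n)=c_{n+1}$. The tracial algebra
$M=(L^\infty(X)\bar\otimes N)\rtimes\Ints$ acts in standard form on
\[
\HH=L^2(X;\HH_0),\qquad\HH_0=\ell^2(\Ints;L^2(N)),
\]
with $f\in B:=L^\infty(X)$ acting by $(f\xi)(\omega)_n=f(\theta^n\omega)\xi(\omega)_n$.
Let $z\in M$ be the direct integral of the operators $z_\omega$ on $\HH_0$ given by
\[
(z_\omega\xi)_{n+1}=w_n(\omega)\,c_n\xi_n.
\]

A word in $z$, $z^*$ and $B$ describes a walk on $\Ints$. In a noncrossing pairing of its
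letters $z$ with its letters $z^*$, two paired steps traverse the same edge. So the free
Wick formula for the $c_n$ shows that $z$ is $B$--circular, with
\[
E(z^*fz)=w_0^2\,(f\circ\theta),\qquad E(zfz^*)=(w_0^2f)\circ\theta^{-1}.
\]
After identifying $X$ with $[0,1]$, the covariance is carried by the graph of a measure
preserving map and is therefore singular. Any $2^k$ consecutive integers include one of
level at least $k$, so $\|z^{2^k}\|\le2^{2^k}\eps_k$ and $z$ is quasi--nilpotent.

Let $a_k<0\le b_k$ be the integers of level at least $k$ that are nearest to $0$ on either
side, and put $I_k=\{a_k+1,\dots,b_k\}$. These intervals contain $0$, have $2^k$ elements
and increase to $\Ints$. All integers strictly between $a_k$ and $b_k$ have level less
than $k$. Hence, for $k\ge1$,
\begin{equation}
\label{eq:inside}
W_n(\omega)^{\pm1}\le\eps_{k-1}^{-2^km_{k-1}}=\exp\big(4^{k+1}10^{(k+1)^2}\big)
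\qquad(n\in I_k).
\end{equation}

\begin{lemma}
\label{lem:Theta}
There are a set $X_0\subseteq X$ of positive measure and a measure preserving bijection
$\Theta$ of $X$, not changing the coordinate $y$, such that for $\omega\in X_0$ the ratios
$\rho_n=W_n(\Theta\omega)/W_n(\omega)$ satisfy
\begin{equation}
\label{eq:outside}
\rho_n\,e^{n^2+n'^2}\le\eps_k^{1/2}\qquad(k\ge0,\ n\notin I_k,\ |n-n'|\le2^k).
\end{equation}
\end{lemma}
\begin{proof}
Let $\Theta$ add $1/m_{\ell(n)}$ to $\gamma_n$, modulo $1$, for each
$n\in\{b_0,b_1,\dots\}$, and subtract it for each $n\in\{a_0,a_1,\dots\}$. For fixed $y$
this is a translation, so $\Theta$ preserves measure. Let $X_0$ be the set where no
reduction modulo $1$ is needed. At most two integers of each level are involved, so $X_0$
has measure at least $1-2\sum_k1/m_k=1/2$.

On $X_0$, the map $\Theta$ multiplies $w_n$ by $\eps_{\ell(n)}$ at the integers $b_k$ and
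divides it by $\eps_{\ell(n)}$ at the integers $a_k$. Therefore $\rho_n\le\eps_i$ whenever
$n\notin I_i$. Given $n\notin I_k$, choose $i\ge k$ with $n\in I_{i+1}\setminus I_i$. Then
$|n|,|n'|\le2^{i+2}$, and the left side of~\eqref{eq:outside} is at most
$\eps_i\exp(2\cdot4^{i+2})\le\eps_i^{1/2}\le\eps_k^{1/2}$.
\end{proof}

Define operators $C_n$ affiliated with $N$, for $n\in\Ints$, by $C_0=1$ and
$C_{n+1}=c_nC_n$. Call $v\in L^2(N)$ \emph{tame} if, for some $K$,
\[
\|C_nv\|_2\le Ke^{n^2},\qquad\|(C_n^*)^{-1}v\|_2\le Ke^{n^2}\qquad(n\in\Ints).
\]

\begin{lemma}
\label{lem:tame}
There is a countable set $D$ of tame vectors such that, for each $n$, both $C_nD$ and
$(C_n^*)^{-1}D$ are total in $L^2(N)$.
\end{lemma}
\begin{proof}
The distribution of $|c_i|$ has density at most $1$, so
$\sv_\delta(c_i^{\pm1})\le2/\delta$ for $0<\delta\le1$. Since $C_n$ is a product of $|n|$
such factors,
\[
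\sv_{1/n^2}(C_n^{\pm1})\le(2|n|^3)^{|n|}<e^{n^2}
\]
for large $|n|$. As $\sum_{n\ne0}1/n^2<\infty$, there are projections $q_k\in N$ with
$\tau(q_k)\to1$ such that $\|C_nq_k\|$ and $\|(C_n^*)^{-1}q_k\|$ are $O(e^{n^2})$ for each
$k$. Let $D$ be the union of countable dense subsets of the spaces $q_kL^2(N)$. Since $C_n$
is injective, the range projections of $C_nq_k$ and $(C_n^*)^{-1}q_k$ have trace
$\tau(q_k)$. This proves totality.
\end{proof}

\begin{thm}
\label{thm:sing}
The $L^\infty[0,1]$--circular operator $z$ is nonzero and quasi--nilpotent, and it has no
nontrivial hyperinvariant subspace.
\end{thm}
\begin{proof}
Suppose $\EE$ is a nontrivial hyperinvariant subspace. Multiplication of $\xi(\omega)$ by a
bounded function of $\omega$ commutes with $z$. So $\EE=\int^\oplus\EE_\omega$, where
$\EE_\omega\subseteq\HH_0$ is $z_\omega$--invariant for almost every $\omega$. The unitary
that sends $\xi$ to the function
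\[
(\omega,n)\mapsto\sigma^{-1}\big(\xi(\theta^{-1}\omega)_{n+1}\big)
\]
also commutes with $z$, and so it maps $\EE$ onto itself. By ergodicity,
$0\ne\EE_\omega\ne\HH_0$ almost everywhere. Moreover, the function
\[
n(\omega)=\inf\{n:\xi_n\ne0\text{ for some }\xi\in\EE_\omega\}
\]
satisfies $n(\theta\omega)=n(\omega)-1$. The sets where it takes the different integer
values all have the same measure, so $n(\omega)=-\infty$ almost everywhere.

Given $v,v'\in D$, put $v_n=C_nv$ and $v'_n=(C_n^*)^{-1}v'$. Then $c_nv_n=v_{n+1}$ and
$c_n^*v'_{n+1}=v'_n$. For $\omega\in X_0$, define $S_\omega$ on $\HH_0$ by
\[
(S_\omega\xi)_n=\rho_n\langle\xi_n,v'_n\rangle\,v_n.
\]
By~\eqref{eq:outside} with $k=0$, these operators are bounded uniformly in $\omega$. Since
$\rho_{n+1}w_n(\omega)=\rho_nw_n(\Theta\omega)$, we have
$S_\omega z_\omega=z_{\Theta\omega}S_\omega$. Define $S\in B(\HH)$ by
$(S\xi)(\Theta\omega)=S_\omega\xi(\omega)$ for $\omega\in X_0$, and $S\xi=0$ outside
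$\Theta(X_0)$. Then $S$ commutes with $z$. Hence
$S_\omega\EE_\omega\subseteq\EE_{\Theta\omega}$ for almost every $\omega\in X_0$ and all
$v,v'\in D$.

Fix $\omega\in X_0$ such that all of these almost sure statements hold at $\omega$ and, where
they apply, at $\omega'=\Theta\omega$. Choose a unit vector $\zeta\perp\EE_{\omega'}$ and an
index $n_1$ with $\zeta_{n_1}\ne0$. As $n(\omega)=-\infty$, there are a unit vector
$\xi\in\EE_\omega$ and an index $n_0\le n_1$ with $\xi_{n_0}\ne0$. By Lemma~\ref{lem:tame}, we
can choose $v,v'\in D$ so that the numbers
\[
f_n=\frac{\langle\xi_n,v'_n\rangle}{W_n(\omega)},\qquad
g_n=W_n(\omega')\langle v_n,\zeta_n\rangle
\]
satisfy $f_{n_0}g_{n_1}\ne0$. Let $K$ be a tameness constant for both $v$ and $v'$. For every
$j\ge0$,
\begin{equation}
\label{eq:conv}
\sum_{n\in\Ints}f_ng_{n+j}=\langle z_{\omega'}^jS_\omega\xi,\zeta\rangle=0.
\end{equation}
We will obtain a contradiction by truncating these sums to $I_k$.

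Take $k\ge1$ so large that $n_0,n_1\in I_k$, and consider the Laurent polynomials
\[
f(\lambda)=\sum_{n\in I_k}f_n\lambda^{-n},\qquad
g(\lambda)=\sum_{n\in I_k}g_n\lambda^n,\qquad
f(\lambda)g(\lambda)=\sum_{|j|<2^k}h_j\lambda^j.
\]
Let $0\le j<2^k$. By~\eqref{eq:conv}, $-h_j$ is the sum of the terms $f_ng_{n+j}$ for which
$n$ or $n+j$ lies outside $I_k$. Since the sequences $W_n$ decrease, we have
$W_{n+j}(\omega')/W_n(\omega)\le\min(\rho_n,\rho_{n+j})$. So by~\eqref{eq:outside}, each such
term has modulus at most $K^2\eps_k^{1/2}\|\xi_n\|_2\|\zeta_{n+j}\|_2$. Hence
\[
|h_j|\le K^2\eps_k^{1/2}\qquad(0\le j<2^k).
\]
For $n\in I_k$, the estimate~\eqref{eq:inside} gives
\[
|f_n|,\ |g_n|\le D_k:=K\exp\big(4^{k+2}10^{(k+1)^2}\big).
\]
Let $R=\eps_k^{-1/2^{k+2}}=\exp\big(250\cdot50^k10^{(k+1)^2}\big)$. Estimating separately the
terms with $j\ge0$ and those with $j<0$, we get
\begin{equation}
\label{eq:upper}
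\max_{|\lambda|=R}|f(\lambda)g(\lambda)|\le2^kK^2\eps_k^{1/4}+4^kD_k^2/R.
\end{equation}

On the other hand, consider geometric means of moduli over the circle $|\lambda|=R$. By
Jensen's formula, each term of a polynomial of degree less than $2^k$ has modulus at most
$2^{2^k}$ times the geometric mean of that polynomial. The same is therefore true of $f$ and
$g$. Geometric means are multiplicative and $n_1\ge n_0$, so
\[
|f_{n_0}g_{n_1}|\le|f_{n_0}g_{n_1}|\,R^{n_1-n_0}
\le4^{2^k}\max_{|\lambda|=R}|f(\lambda)g(\lambda)|.
\]
By~\eqref{eq:upper}, the right side tends to $0$ as $k\to\infty$. This contradicts
$f_{n_0}g_{n_1}\ne0$.
\end{proof}

\begin{remark}
A covariance that has both a singular part and a nonzero absolutely continuous part is covered
by Corollary~\ref{cor:rect} if its density is bounded away from zero on some measurable
rectangle of positive measure. We do not know whether this last condition can be dropped.
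\end{remark}

\end{document}
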